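\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A linear proof of a local blowup criterion]{A linear proof of the local-in-space blowup criterion for shallow water and rod equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brandolese proved that a solution of the hyper-elastic rod equation with parameter $1\le\gamma\le4$ blows up if $u_0'+\beta_\gamma|u_0|$ is negative at one point. The Camassa--Holm equation is the case $\gamma=\beta_\gamma=1$. We give a short proof of this theorem, with the same constant and for all data in $H^s$, $s>3/2$. The square root of the Jacobian of the flow satisfies a linear second order inequality that factorizes, and so it lies below a decreasing affine function of time. One application of Gronwall's lemma replaces the pair of coupled nonlinear inequalities, the continuity argument and the Riccati inequality of the shortest earlier proof.
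\end{abstract}

\maketitle

\section{Introduction}

A classical solution of a transport equation cannot survive the vanishing of the Jacobian of its flow. For the Burgers equation $u_t+uu_x=0$ this remark settles the question of blowup: the flow $q(t,x)$ satisfies
\[
q_x(t,x)=1+t\,u_0'(x),
\]
so a negative slope at a single point forces a singularity.

The Camassa--Holm equation and the rod equation contain a nonlocal pressure, and their flows are not explicit. Nevertheless, L.~Brandolese \cite{Bra14} found that a condition at a single point,
\begin{equation}
\label{crit}
u_0'(x_0)+\beta_\gamma|u_0(x_0)|<0,
\end{equation}
still implies blowup. Here $\gamma\in[1,4]$ is the parameter of the model and $\beta_\gamma$ is an explicit constant. The proofs known to us follow two combinations of $u$ and $u_x$ along a characteristic and end with a nonlinear differential inequality.

The purpose of this note is to show that the argument for the Burgers equation is almost enough. Under condition~\eqref{crit}, a linear computation gives
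\begin{equation}
\label{jac}
0<\sqrt{q_x(t,x_0)}\le 1+\frac{\gamma t}{2}\Bigl(u_0'(x_0)+\beta_\gamma|u_0(x_0)|\Bigr)
\end{equation}
as long as the solution exists, and the criterion follows.

In Section~\ref{sec:main} we state the theorem, review its earlier proofs and explain the idea. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:rem} collects some complements, among them a finer bound for the existence time.

\section{The main result}
\label{sec:main}

\subsection{The rod equation}

Let $p(x)=\frac12e^{-|x|}$, so that $p-p''$ is the Dirac mass. In nonlocal form, Dai's equation for waves in a hyper-elastic rod \cite{Dai98} reads
\begin{equation}
\label{rod}
u_t+\gamma uu_x=-P_x,\qquad
P=p*\Bigl(\frac{3-\gamma}{2}\,u^2+\frac{\gamma}{2}\,u_x^2\Bigr),\qquad x\in\R.
\end{equation}
The choice $\gamma=1$ gives the Camassa--Holm equation \cite{CH93}. Each datum $u_0\in H^s(\R)$, $s>3/2$, generates a unique maximal solution
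\begin{equation}
\label{class}
u\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1}),\qquad 0<T^*\le\infty,
\end{equation}
see \cite{CS00}. This fact serves only to define $u$ and $T^*$. Its flow is given by
\begin{equation}
\label{flow}
q_t(t,x)=\gamma u(t,q(t,x)),\qquad q(0,x)=x.
\end{equation}

For $1\le\gamma\le4$ we set
\begin{equation}
\label{def:a}
a=\frac{\sqrt{12-3\gamma}}{2\sqrt\gamma}-\frac12\in\Bigl[-\frac12,1\Bigr],\qquad \beta_\gamma=|a|\le1.
\end{equation}
Then $a^2+a=(3-\gamma)/\gamma$. In particular
\[
\beta_\gamma^2=\frac{3-\gamma}{\gamma}-a=-\frac12+\frac3\gamma-\frac{\sqrt{12-3\gamma}}{2\sqrt\gamma},
\]
so $\beta_\gamma$ is exactly the constant of \cite{Bra14}. We prove Theorem~2.1 of that paper in the following quantitative form.

\begin{theorem}
\label{th:main}
Let $1\le\gamma\le4$ and $u_0\in H^s(\R)$, with $s>3/2$. If $u_0'(x_0)<-\beta_\gamma|u_0(x_0)|$ for some $x_0\in\R$, then \eqref{jac} holds for $0\le t<T^*$. Consequently,
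\[
T^*\le\frac{2}{\gamma\bigl(|u_0'(x_0)|-\beta_\gamma|u_0(x_0)|\bigr)}<\infty.
\]
\end{theorem}

Since $\beta_1=1$, we have in particular:

\begin{corollary}
A solution of the Camassa--Holm equation with datum $u_0\in H^s(\R)$, $s>3/2$, blows up in finite time if $u_0'+|u_0|$ takes a negative value.
\end{corollary}

\subsection{Earlier proofs}
\label{sec:earlier}

The original proof \cite{Bra14} builds on the work of Constantin \cite{Con00} and McKean \cite{McK98}. It treats $H^3$ data first and recovers the general case by continuous dependence. A convolution estimate shows that the two functions $e^{\pm\beta_\gamma q}(\beta_\gamma u\mp u_x)(t,q)$ are monotone in time. The slope along the characteristic then decreases at least linearly, and once it is large compared with the conserved $H^1$ norm, a Riccati inequality takes over.

The shortest proof we know is due to Brandolese and Cortez \cite{BC14a}, \cite{BC14b}. They keep the reduction to smoother data and the convolution estimate, and show that $f=(-u_x+\beta_\gamma u)(t,q)$ and $g=(-u_x-\beta_\gamma u)(t,q)$ satisfy
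\[
f'\ge\tfrac\gamma2fg,\qquad g'\ge\tfrac\gamma2fg.
\]
A continuity argument keeps $f$ and $g$ positive. The inequality between the arithmetic and geometric means then gives a Riccati inequality for $\sqrt{fg}$. The same pair of functions underlies the recent extensions of the criterion by Yang \cite{Yang25} and, for $\gamma=1$, by Luo, Ye and Yin \cite{LYY26}; the latter authors write the equations along characteristics directly for $s>3/2$.

Two ingredients of our proof are known, and both are derived again below. The first is the pressure bound~\eqref{press}. It is the endpoint case of the convolution estimate \cite[Lemma~3.1]{Bra14}, which extends estimates of Constantin and Escher \cite{CE98} and of Zhou \cite{Zhou05}. For $\gamma=1$ its remainder is known to be the integral of a square, see \cite{McK98} and \cite[Lemma~2.4]{LYY26}. The second is the variable $\sqrt{q_x}$. It linearizes the Hunter--Saxton equation (Lenells \cite{Len07}), and for the Camassa--Holm equation it solves a linear equation of second order in time (Lee \cite{Lee17}; see also \cite{LLY26}, \cite{LYY26}). Preston \cite{Pre21} used linear equations of this kind to study breakdown for the $\mu$-Camassa--Holm equation.

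What we have not found in the literature is the way the two fit together, namely inequality~\eqref{fact} below. It makes the pair $(f,g)$ and all the nonlinear analysis unnecessary.

\subsection{Main idea of the proof}

Fix a particle, and let $\rho=\sqrt{q_x}$. We will see that
\begin{equation}
\label{key}
\rho''\le\Bigl(\frac{\beta_\gamma^2}{4}\,q_t^2-\frac12\,|q_{tt}|\Bigr)\rho.
\end{equation}
For a particle at rest, $\rho$ is therefore concave, and it must reach zero if it starts with a negative slope. In general the speed of the particle works against concavity, but the speed can only grow through the acceleration, which appears with the good sign. Indeed, with $m=\frac{\beta_\gamma}{2}|q_t|$, the coefficient in~\eqref{key} is at most $m^2-m'$. This is the expression familiar from the Darboux and Miura transformations, for which a second order operator splits:
\begin{equation}
\label{fact}
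\Bigl(\frac{\dd}{\dd t}-m\Bigr)\Bigl(\frac{\dd}{\dd t}+m\Bigr)\rho=\rho''-(m^2-m')\rho\le0.
\end{equation}
Condition~\eqref{crit} says precisely that $\rho'+m\rho$ is negative at $t=0$.

\section{One linear differential inequality}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{class} and the Sobolev embedding, $u$, $u_x$ and $u_t$ are continuous in $(t,x)$, and bounded when $t$ stays in a compact subset of $[0,T^*)$. The same is then true of $P$, $P_x$ and $P_{xx}$, and
\begin{equation}
\label{ell}
P-P_{xx}=\frac\gamma2\bigl((a^2+a)u^2+u_x^2\bigr).
\end{equation}
The flow~\eqref{flow} is thus $C^1$ on $[0,T^*)\times\R$, with $q_{xt}=\gamma u_x(t,q)\,q_x$ and $q_x>0$.

\medskip
\noindent\emph{Step 1: the pressure.}
For $\sigma=\pm1$, let $h=P-\sigma P_x-\frac{\gamma a}{2}u^2$. By~\eqref{ell},
\[
h+\sigma h_x=\frac\gamma2\,(u_x-\sigma au)^2\ge0.
\]
So $e^{\sigma x}h$ is a non-decreasing function of $\sigma x$. It tends to $0$ as $\sigma x\to-\infty$, hence $h\ge0$. In other words,
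\begin{equation}
\label{press}
P\ge\frac{\gamma a}{2}\,u^2+|P_x|.
\end{equation}

\medskip
\noindent\emph{Step 2: the Jacobian.}
Equation~\eqref{rod} says that $q_{tt}=-\gamma P_x(t,q)$, that is,
\[
q_t(t,x)=\gamma u_0(x)-\gamma\int_0^tP_x(\tau,q(\tau,x))\dd\tau.
\]
Differentiating in $x$, we see that $q_x$ is $C^2$ in time, with $q_{xtt}=-\gamma P_{xx}(t,q)\,q_x$. From now on $q$ and its derivatives are evaluated at $(t,x_0)$, while $u$, $P$ and their derivatives are evaluated at $(t,q(t,x_0))$. Let $\rho(t)=\sqrt{q_x}$. Then $\rho'=\frac\gamma2u_x\rho$ and, by~\eqref{ell} and~\eqref{press},
\[
\frac{\rho''}{\rho}
=\frac{q_{xtt}}{2q_x}-\Bigl(\frac{\rho'}{\rho}\Bigr)^2
=\frac\gamma2\Bigl(\frac\gamma2(a^2+a)u^2-P\Bigr)
\le\frac{\gamma^2a^2}{4}\,u^2-\frac\gamma2\,|P_x|.
\]
This is~\eqref{key}.

\medskip
\noindent\emph{Step 3: Gronwall's lemma.}
The function $m=\frac{\beta_\gamma}{2}|q_t|$ is locally Lipschitz, and $m'\le\frac12|q_{tt}|$ a.e.\ because $\beta_\gamma\le1$. Set $W=\rho'+m\rho$. By~\eqref{key},
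\[
W'=\rho''+m'\rho+m\rho'\le m^2\rho+m\rho'=mW\qquad\text{a.e.}
\]
Since $W(0)=\frac\gamma2\bigl(u_0'(x_0)+\beta_\gamma|u_0(x_0)|\bigr)<0$ and $m\ge0$, we obtain
\[
\rho'(t)\le W(t)\le W(0)\exp\Bigl(\int_0^tm\Bigr)\le W(0).
\]
Hence $0<\rho(t)\le1+W(0)t$ on $[0,T^*)$, which is~\eqref{jac}, and $T^*\le1/|W(0)|$.
\end{proof}

\section{The existence time. Further remarks}
\label{sec:rem}

Brandolese and Cortez \cite{BC14a} obtain from their argument the bound
\begin{equation}
\label{BC}
T^*\le\frac{2}{\gamma\sqrt{u_0'(x_0)^2-\beta_\gamma^2u_0(x_0)^2}}.
\end{equation}
It coincides with that of Theorem~\ref{th:main} when $\beta_\gamma u_0(x_0)=0$, and is better otherwise. Nothing is lost in the linear approach, however: running Step~3 with a monotone majorant of $m$ gives a bound that is smaller than~\eqref{BC}.

\begin{proposition}
Under the assumptions of Theorem~\ref{th:main}, let $b=\beta_\gamma|u_0(x_0)|$ and $d=|u_0'(x_0)|$. If $b>0$, then
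\[
T^*\le\frac{1}{\gamma b}\log\frac{d+b}{d-b}<\frac{2}{\gamma\sqrt{d^2-b^2}}.
\]
\end{proposition}

\begin{proof}
Let $\mu=m(0)=\gamma b/2$ and $M(t)=\mu+\frac12\int_0^t|q_{tt}|$. Then $M\ge m$ and $M'=\frac12|q_{tt}|$, so Step~3 applies with $M$ in place of $m$. As $M\ge\mu$, it gives
\[
\rho'+\mu\rho\le\rho'+M\rho\le-\frac\gamma2(d-b)\,e^{\mu t}.
\]
Multiplying by $e^{\mu t}$ and integrating, we get
\[
0<e^{\mu t}\rho(t)\le1-\frac{d-b}{2b}\bigl(e^{\gamma bt}-1\bigr),\qquad 0\le t<T^*.
\]
This proves the first inequality. The second holds because the logarithmic mean of $d+b$ and $d-b$ exceeds their geometric mean.
\end{proof}

\begin{remark}[The range of $\gamma$]
Each of the two restrictions on $\gamma$ is used once. The condition $\gamma\le4$ makes $a$ real, so that the square in Step~1 can be completed. The condition $\gamma\ge1$ gives $\beta_\gamma\le1$ in Step~3. We make no claim for other values of $\gamma$.
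\end{remark}

\begin{remark}[Other boundary conditions]
The proof uses no conservation law, no continuous dependence on the data and no decay at infinity. It applies verbatim to any $C^1$ solution of~\eqref{rod} on $[0,T)\times\R$ such that $u$ and $u_x$ are bounded on $[0,T']\times\R$ for each $T'<T$. In particular it covers periodic solutions, regarded as functions on the line, and so recovers the periodic criterion stated in \cite{Bra14}. On the circle, smaller constants are available by the variational method of \cite{BC14b}.
\end{remark}

\end{document}
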